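\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\um}{\underline{m}}
\newcommand{\om}{\overline{m}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{frontmatter}
\title{Global regularity and critical masses for time-fractional
advection-diffusion equations with a self-consistent force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the time-fractional Fokker--Planck equation when the force is generated
by the solution itself. The main example is the subdiffusive Keller--Segel
system. In the plane we prove that, for every fractional exponent $0<\alpha<1$,
solutions of arbitrary mass exist for all time. Thus the finite-time collapse
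of the classical system, which persists in its Caputo version, does not occur.
We also find the sharp large-time exponent of the density. It depends on the
mass through a nonlinear delay equation, and reveals two critical masses:
$8\pi$, above which solutions aggregate in infinite time, and a new one between
$4\pi$ and $8\pi$, above which radial solutions spread more slowly than free
particles. In three or more dimensions, blow-up occurs for every~$\alpha$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
McLean, Mustapha, Ali and Knio~\cite{MMAK1,MMAK2} developed a well-posedness and
regularity theory for a class of linear time-fractional PDEs whose principal
member is
\begin{equation}\label{eq: FPDE}
\partial_tu-\nabla\cdot\bigl(\nabla\partial_t^{1-\alpha}u
 -\vec F\,\partial_t^{1-\alpha}u\bigr)=0.
\end{equation}
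This equation describes a random walk with power-law waiting times, in which
each jump is biased by the force~$\vec F$ at the instant of
jumping~\cite{HLS}. Its difficulty comes from the dependence of $\vec F$
on~$t$. In chemotaxis~\cite{LH} and electrodiffusion~\cite{LHW}, a basic reason
for this dependence is that the moving particles create the force. We therefore
consider \eqref{eq: FPDE} for $x\in\R^d$ and $t>0$, with
\begin{equation}\label{eq: force}
\vec F(t)=\vec K*u(t)\quad\text{and}\quad u(0)=u_0\ge0 .
\end{equation}
The main example is the subdiffusive Keller--Segel system in the plane,
\begin{equation}\label{eq: KS}
d=2,\qquad\vec K(x)=-\frac{x}{2\pi|x|^2},
\end{equation}
for which $\vec F=\nabla c$ and $-\Delta c=u$.

The linear theory assumes that the force is smooth. Our aim is to decide
whether a self-consistent force stays bounded, and how large the density
becomes. For \eqref{eq: KS} with $\alpha=1$ the answer is classical, and depends
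on the mass $M=\int u_0\,dx$. Under moment conditions, solutions spread if
$M<8\pi$ and blow up in finite time if $M>8\pi$~\cite{JL,BDP}. We will see that
the picture is quite different for every $\alpha<1$.

Throughout, $0<\alpha<1$, $d\ge2$ and $\vec K\in(L_1+L_\infty)(\R^d)^d$. Put
$\omega_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, let $\FI^\alpha$ denote
convolution in time with~$\omega_\alpha$, and let
$\partial_t^{1-\alpha}=\partial_t\FI^\alpha$. We write $\|\cdot\|_q$ for the norm
in~$L_q(\R^d)$, set $X=L_1\cap L_\infty$, and assume $0\le u_0\in X$ with $M>0$.
Define $p$ by $\partial_t^{1-\alpha}u=\omega_\alpha p$, so that $p(t)$ is the
normalized density of the particles that jump at time~$t$. Then
$u=\FI^{1-\alpha}(\omega_\alpha p)=\B p$, where
\[
\B\phi(t)=\int_0^1\phi(\theta t)\,b(\theta)\,d\theta
\quad\text{and}\quad
b(\theta)=\frac{\theta^{\alpha-1}(1-\theta)^{-\alpha}}
 {\Gamma(\alpha)\Gamma(1-\alpha)}
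\]
is a probability density. Let $Z_T$ be the Banach space of bounded continuous
functions $(0,T)\to X$. We call $u=\B p$ a \emph{solution} on~$(0,T_*)$ if
$p\in Z_T$ for each $T<T_*$ and, in the sense of distributions on~$\R^d$,
\begin{equation}\label{eq: weak}
u(t)=u_0+\FI^1\Bigl[\omega_\alpha\bigl(\Delta p-\nabla\cdot(\vec Fp)\bigr)
\Bigr](t)\quad\text{for $0<t<T_*$.}
\end{equation}
Our first result needs no condition on the mass, on symmetry, or on the
direction of the force.

\begin{theorem}\label{thm: global}
Assume $|\vec K(x)|\le C|x|^{-1}$. Then \eqref{eq: FPDE}--\eqref{eq: force} has a
unique solution on~$(0,\infty)$. It is non-negative, has mass~$M$, and
$\|\vec F(t)\|_\infty$ grows at most polynomially in~$t$. Moreover, for all
$j\ge1$ and $T<\infty$,
\begin{equation}\label{eq: derivs}
\|\partial_t^ju(t)\|_X+t^{-\alpha}\|\partial_t^{j-\alpha}u(t)\|_X\le C_{j,T}\,t^{-j}
\quad\text{for $0<t\le T$.}
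\end{equation}
\end{theorem}

The powers of $t$ in \eqref{eq: derivs} are those found in~\cite{MMAK2} for the
linear problem.

To describe the large-time behaviour for~\eqref{eq: KS} we need the equation
\begin{equation}\label{eq: profile}
Q''=Q'\,(2-\A_\gamma Q),\quad\text{where}\quad
\A_\gamma Q(z)=\int_0^1Q(z+\gamma\log\theta)\,b(\theta)\,d\theta .
\end{equation}
For each $\gamma\in\R$ we construct an increasing solution~$Q_\gamma$ with
$Q_\gamma(-\infty)=0$. We show that $N(\gamma)=Q_\gamma(\infty)$ defines an
increasing homeomorphism from $\R$ onto $(2,\infty)$, with $N(0)=4$. Put
\[
M_*=2\pi N(-\alpha/2)\in(4\pi,8\pi),\qquad
\gamma_M=\begin{cases}-\alpha/2&\text{if $M\le M_*$,}\\
N^{-1}(M/2\pi)&\text{if $M>M_*$.}\end{cases}
\]
Thus $\gamma_M$ has the sign of $M-8\pi$. Lemma~\ref{lem: profile} also shows
that $\gamma_M$ is comparable to $M^{1/(1-\alpha)}$ for large~$M$, and that
\[
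\gamma_M\sim\frac{3(M-8\pi)}{16\pi L_\alpha}\quad\text{as $M\to8\pi$,}
\quad\text{where }L_\alpha=\int_0^1|\log\theta|\,b(\theta)\,d\theta .
\]

\begin{theorem}\label{thm: rates}
Assume \eqref{eq: KS} and let $\eps>0$.
\begin{enumerate}
\item Every solution satisfies $\|u(t)\|_\infty\le C_\eps t^{2\gamma_M+\eps}$ for
$t\ge1$.
\item If $u_0$ is radial, or if $M\le M_*$, then as $t\to\infty$,
\[
\int_{|x|<t^{-\gamma_M+\eps}}u(x,t)\,dx\to M
\quad\text{and}\quad
\frac{\log\|u(t)\|_\infty}{\log t}\to2\gamma_M .
\]
\item If $M>8\pi$ and $\int|x|u_0\,dx<\infty$, then
$\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
\end{enumerate}
\end{theorem}

Hence there are three regimes. For $M\le M_*$ the mass spreads at the free rate,
over a distance $t^{\alpha/2+o(1)}$. For $M_*<M<8\pi$ every solution still
decays, but radial ones spread with a smaller exponent that varies continuously
with~$M$. This regime has no classical counterpart. For $M>8\pi$, a radial
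solution gathers its \emph{entire} mass at the origin, at an algebraic rate.
We do not prove convergence to a self-similar profile, and we do not claim that
non-radial solutions with $M>M_*$ attain the bound in part~1.

The singularity allowed in Theorem~\ref{thm: global} cannot be increased, at
least for $d\ge3$. Consider the attractive kernels
\begin{equation}\label{eq: Riesz}
\vec K(x)=-\frac{x}{|S^{d-1}|\,|x|^{1+s}},\qquad1\le s\le d-1,
\end{equation}
where $s=d-1$ gives the Keller--Segel system in~$\R^d$.

\begin{theorem}\label{thm: blowup}
Assume \eqref{eq: Riesz} with $s>1$. There is a constant $C_*=C_*(d,s,\alpha)$
with the following property. If $u_0$ is radial and
$\int_{|x|<R}u_0\,dx\ge C_*R^{s-1}$ for some $R>0$, then the solution has a
maximal existence time $T_*\le R^{2/\alpha}$, and $\|u(t)\|_\infty$ is unbounded
as $t\to T_*$.
\end{theorem}

Earlier results on \eqref{eq: FPDE} include those of Le, McLean and
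Stynes~\cite{LMS}, McLean and Mustapha~\cite{MM} and Fritz~\cite{Fritz}, all for
a prescribed force. We know of no previous large-data theory for a singular
self-consistent force. Work on time-fractional chemotaxis~\cite{LLW,ACH} has
instead treated equations such as
$\partial_t^\alpha(u-u_0)=\Delta u-\nabla\cdot(\vec Fu)$, which agrees with
\eqref{eq: FPDE} when $\vec F$ is independent of time, but not in general. For
that model the classical second-moment argument survives, and Li, Liu and
Wang~\cite{LLW} proved finite-time blow-up. The closest analogue of our results
concerns a system without fractional derivatives. Tao and Winkler~\cite{TW}
discovered that producing the signal indirectly, through an ODE, turns blow-up
into infinite-time aggregation above a critical mass; see also~\cite{Lau}. In
\eqref{eq: FPDE}, the average~$\B$ supplies a comparable lag.

Several of our tools are adapted from the classical theory: cumulative mass
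functions~\cite{JL}, symmetrization~\cite{DNR}, the free energy~\cite{BDP} and
Angenent's scaling parameter~\cite{Ang}. For $s=d-1$, the criterion in
Theorem~\ref{thm: blowup} has the same form as that of Biler and
Zienkiewicz~\cite{BZ} for $\alpha=1$.

Section~\ref{sec: prelim} sets up the local theory, and
Section~\ref{sec: global} proves Theorem~\ref{thm: global}. In
Section~\ref{sec: comparison} we show that the mass function of~$p$ obeys
comparison principles despite the memory in the force. These are used in
Sections \ref{sec: rates} and~\ref{sec: blowup} to prove Theorems
\ref{thm: rates} and~\ref{thm: blowup}. The profiles~$Q_\gamma$ are constructed
in an Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notations}\label{sec: prelim}
We write $B_r=\{|x|<r\}$, and use $C$ and $c$ for positive constants. For a
bounded function~$\phi$ that is Lipschitz near~$t$, define
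\[
\D\phi(t)=\alpha\Gamma(\alpha)\,t^{-\alpha}\int_0^1
 \frac{\phi(t)-\phi(\theta t)}{1-\theta}\,b(\theta)\,d\theta .
\]
Since $(\theta b)'=\alpha b/(1-\theta)$, integration by parts shows that if
$\phi$ is locally Lipschitz and $t\phi'$ is bounded, then
\begin{equation}\label{eq: D}
\D\phi=\Gamma(\alpha)t^{-\alpha}\B(t\phi')=\omega_\alpha^{-1}\,\partial_t\B\phi .
\end{equation}
Like the Caputo derivative~\cite{Luchko,KSVZ}, $\D$ obeys an extremum principle
and a convexity inequality. If $\phi\le\psi$ on $(0,t]$ and $\phi(t)=\psi(t)$,
then
\begin{equation}\label{eq: touch}
\D\phi(t)\ge\D\psi(t)\quad\text{and}\quad\B\phi(t)\le\B\psi(t).
\end{equation}
If $J$ is convex and $C^1$, then
\begin{equation}\label{eq: convex}
J'(\phi)\D\phi-\D\bigl(J(\phi)\bigr)=\alpha\Gamma(\alpha)t^{-\alpha}\int_0^1
 \frac{J\bigl[\phi(\theta t),\phi(t)\bigr]}{1-\theta}\,b(\theta)\,d\theta\ge0,
\end{equation}
where $J[v,w]=J(v)-J(w)-J'(w)(v-w)$. The moments of $b$ are
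\[
\beta(a)=\int_0^1\theta^ab(\theta)\,d\theta
 =\frac{\Gamma(\alpha+a)}{\Gamma(\alpha)\Gamma(1+a)}\quad\text{for $a>-\alpha$.}
\]
Let $E_{\alpha,\alpha}$ be the Mittag--Leffler function. Applying \eqref{eq: D}
term by term, we find that for $\Lambda>0$ the increasing function
$\zeta(t)=\Gamma(\alpha)E_{\alpha,\alpha}(\Lambda t^\alpha)$ satisfies
\begin{equation}\label{eq: zeta}
\zeta\ge1,\qquad\D\zeta=\Lambda\zeta,\qquad\B\zeta\le\zeta .
\end{equation}

The $M$-Wright function $M_\alpha$ is a bounded probability density on
$(0,\infty)$ with Laplace transform $E_\alpha(-z)$~\cite{MMP}. Hence
$\varphi(\sigma)=\Gamma(1+\alpha)\sigma M_\alpha(\sigma)$ is a probability
density with Laplace transform $\Gamma(\alpha)E_{\alpha,\alpha}(-z)$. Put
\[
P(\tau)=\int_0^\infty e^{\sigma\tau\Delta}\varphi(\sigma)\,d\sigma .
\]
For $|\arg\tau|<\pi/4$, the convolution kernels of $P(\tau)$ and
$\tau^{1/2}\nabla P(\tau)$ are bounded and holomorphic in~$\tau$ with values
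in~$L_1$. For $\tau>0$, the kernel of $P(\tau)$ is a positive, radially
decreasing probability density. Taking Fourier transforms in~$x$ and solving the
resulting scalar Abel equation, we see that \eqref{eq: weak} is equivalent to
\begin{equation}\label{eq: mild}
p(t)=P(t^\alpha)u_0-\frac{t^\alpha}{\Gamma(\alpha)}\int_0^1
 [\theta(1-\theta)]^{\alpha-1}\,
 \nabla\cdot P\bigl(t^\alpha(1-\theta)^\alpha\bigr)(\vec Fp)(\theta t)\,d\theta .
\end{equation}

\begin{lemma}\label{lem: local}
There is a unique solution on a maximal interval $(0,T_*)$, and it has the
following properties.
\begin{enumerate}
\item $(t\partial_t)^jp\in Z_T$ for all $j\ge0$ and $T<T_*$. Also,
$p(t)\to u_0$ in $L_q$ as $t\to0$, for $1\le q<\infty$.
\item If $0<t<T_*$, then $p(t)\in W^1_q(\R^d)$ for $1<q<\infty$, and
\begin{equation}\label{eq: p}
\D p=\Delta p-\nabla\cdot(\vec Fp).
\end{equation}
\item $p\ge0$ and $\int p(t)\,dx=M$.
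\item If $T_*<\infty$, then $\|\vec F(t)\|_\infty$ is unbounded as $t\to T_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\T_1p$ denote the right side of~\eqref{eq: mild}, with
$\vec F=\vec K*\B p$. For complex $\lambda$ with $|\lambda-1|<1/2$, define
$\T_\lambda$ by replacing each $t^\alpha$ with $\lambda t^\alpha$. Since
$\|\vec K*f\|_\infty\le C\|f\|_X$, the map $(\lambda,p)\mapsto\T_\lambda p$ is
holomorphic with values in the complexification of~$Z_T$. For $p_1$, $p_2$ in a
bounded set,
\[
\|(\T_1p_1-\T_1p_2)(t)\|_X\le Ct^{\alpha/2}\int_0^1\theta^{\alpha-1}
 (1-\theta)^{\alpha/2-1}\sup_{t'\le\theta t}\|(p_1-p_2)(t')\|_X\,d\theta .
\]
The contraction principle thus gives a solution for small~$T$. For any~$T$,
\[
\sup_{0<t<T}t^{\alpha/2}\int_0^1\theta^{\alpha-1}(1-\theta)^{\alpha/2-1}
 e^{-\Lambda t(1-\theta)}\,d\theta\to0\quad\text{as $\Lambda\to\infty$,}
\]
so on a bounded set $\T_1$ has Lipschitz constant at most $1/2$ in the equivalent
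norm $\sup e^{-\Lambda t}\|p(t)\|_X$, for large~$\Lambda$. This proves uniqueness,
and shows that $I-\T_1'(p)$ is invertible.

Suppose that $p=\T_1p$ in~$Z_T$. The implicit function theorem provides fixed
points $p_\lambda$ of~$\T_\lambda$, holomorphic in $\lambda$ near~$1$. For
real~$\lambda$, the function $p_\lambda(\lambda^{-1/\alpha}t)$ solves
\eqref{eq: mild} on $(0,\lambda^{1/\alpha}T)$. Therefore $p$ extends beyond~$T$,
and $p_\lambda(t)=p(\lambda^{1/\alpha}t)$. Differentiating at $\lambda=1$ gives
the first claim in part~1, and the second is clear from~\eqref{eq: mild}. If
$T_*<\infty$ and $\vec F$ is bounded, then the same weighted norm, applied to
\eqref{eq: mild} as a linear equation, shows that $p\in Z_{T_*}$. Then $p$
extends beyond~$T_*$, which proves part~4.

Equation \eqref{eq: p} follows from \eqref{eq: weak} and~\eqref{eq: D}. As
$\D p(t)$ and $(\vec Fp)(t)$ belong to~$X$, elliptic regularity gives part~2.
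The mass is found by integrating~\eqref{eq: mild}. Finally, let
$n=\|p_-\|_2^2$, where $p_-=\max(-p,0)$. By \eqref{eq: convex} and
\eqref{eq: p},
\[
\D n\le-2\|\nabla p_-\|_2^2+2\|\vec F\|_\infty\|p_-\|_2\|\nabla p_-\|_2
 \le\tfrac12\|\vec F\|_\infty^2\,n .
\]
Fix $T<T_*$ and $\Lambda>\sup_{t\le T}\|\vec F\|_\infty^2$. Since $n(0+)=0$, if
$n$ reached $\eps\zeta$ for a first time in $(0,T]$, then \eqref{eq: touch} would
give $\D n\ge\Lambda n>0$ there, which is impossible. Letting $\eps\to0$ gives
$n=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global regularity}\label{sec: global}
Under the hypothesis of Theorem~\ref{thm: global}, the natural estimate for the
force is \emph{linear}, with a coefficient proportional to~$M$. When $\alpha=1$
it closes only for small mass. When $\alpha<1$ it closes for every mass, because
$\B$ gives little weight to the recent past.

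\begin{proof}[Proof of Theorem~\ref{thm: global}]
Define $H_0>0$ by $\|u_0\|_4=MH_0^{3d/4}$, and let
\[
H(t)=H_0+\sup_{0<t'\le t}\|\vec F(t')\|_\infty\quad\text{for $0<t<T_*$.}
\]
We claim that
\begin{equation}\label{eq: L4}
\|p(t)\|_4\le CMH(t)^{3d/4}.
\end{equation}
Let $\|p\|_4$ attain its maximum over $[0,t]$ at~$t'$, where $p(0)=u_0$. If $t'=0$
there is nothing to prove. Otherwise, \eqref{eq: touch}, \eqref{eq: convex} and
\eqref{eq: p} show that at time~$t'$,
\[
0\le\tfrac14\D\|p\|_4^4\le\int p^3\,\D p\,dx
 =-\tfrac34\|\nabla(p^2)\|_2^2+\tfrac32\int p^2\,\vec F\cdot\nabla(p^2)\,dx,
\]
so $\|\nabla(p^2)\|_2\le2H(t)\|p^2\|_2$. Nash's inequality
$\|g\|_2^{1+2/d}\le C\|\nabla g\|_2\|g\|_1^{2/d}$ with $g=p^2$, followed by
H\"older's inequality, gives
\[
\|p\|_4^2\le CH(t)^{d/2}\|p\|_2^2\le CH(t)^{d/2}M^{2/3}\|p\|_4^{4/3},
\]
and \eqref{eq: L4} follows.

Splitting the convolution at $|x|=1/H(t)$, we obtain
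\[
\|\vec K*p(t)\|_\infty\le C\bigl(MH(t)+H(t)^{1-3d/4}\|p(t)\|_4\bigr)\le C_1MH(t).
\]
Since $\vec F=\B(\vec K*p)$ and $\B H$ is nondecreasing,
$H\le H_0+C_1M\,\B H$. Choose $\theta_0\in(0,1)$ with
$C_1M\int_{\theta_0}^1b\,d\theta\le1/2$. Then
\[
H(t)\le H_0+C_1MH(\theta_0t)+\tfrac12H(t),
\quad\text{so}\quad H(t)\le(2+2C_1M)\,H(\theta_0t).
\]
If $T_*$ were finite then $H$ would be bounded by a multiple of
$H(\theta_0T_*)$, contrary to Lemma~\ref{lem: local}. Thus $T_*=\infty$, and
iteration shows that $H$ grows at most polynomially. The bounds
\eqref{eq: derivs} follow from part~1 of Lemma~\ref{lem: local}, because $\B$
commutes with $t\partial_t$ and
$\partial_t^{j-\alpha}u=\partial_t^{j-1}(\omega_\alpha p)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison principles}\label{sec: comparison}
In this section $\vec K$ is given by~\eqref{eq: Riesz}, which includes
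\eqref{eq: KS}. We write $r=|x|$ and $y=\log r$, so that
$\partial_y=r\partial_r$.

Suppose first that $u_0$ is radial. By uniqueness, $p$ is radial and
$\vec F=-f(r,t)\,x/r$. Put
\[
m(r,t)=\frac1{|S^{d-1}|}\int_{B_r}p(x,t)\,dx,
\]
and note that $\B m$ is the corresponding mass function of~$u$. If $s=d-1$ then
$\nabla\cdot\vec F=-u$, so $f=r^{-s}\B m$. If $s<d-1$ then
$\nabla\cdot\vec K=-c|x|^{-1-s}$, so
\[
r^{d-1}f=c\int_{B_r}\int_{\R^d}\frac{u(x')}{|x-x'|^{1+s}}\,dx'\,dx
 \ge c\,r^{d-1-s}\,\B m .
\]
In both cases $f\ge c_0r^{-s}\B m$, with $c_0=1$ when $s=d-1$. Integrating
\eqref{eq: p} over $B_r$ gives $\D m=r^{d-1}(p_r+fp)$. Hence $m$ is $C^2$ in
$r>0$, and since $m_y=r^dp\ge0$,
\begin{equation}\label{eq: m}
r^2\D m\ge\N m,\quad\text{where}\quad
\N\psi=\psi_{yy}-d\,\psi_y+c_0r^{1-s}\psi_y\,\B\psi .
\end{equation}
Next we integrate \eqref{eq: mild} over~$B_r$. The function $P(\tau)1_{B_r}$ is
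radially decreasing and $\vec F$ points inwards, so the last term makes a
non-negative contribution. Thus,
\begin{equation}\label{eq: linear}
m(r,t)\ge\frac1{|S^{d-1}|}\int_{B_r}P(t^\alpha)u_0\,dx .
\end{equation}

Fix $0<t_0<T<T_*$. By a \emph{barrier} we mean a bounded measurable function of
$r$ and $t\in(0,T]$ that, for $t\ge t_0$, is jointly continuous, smooth in~$r$
and Lipschitz in~$t$.

\begin{lemma}\label{lem: lower}
Let $u_0$ be radial and $0<R\le\infty$. Let $\um$ be a barrier on $0<r\le R$ with
$\limsup_{r\to0}\um\le0$, uniformly for $t_0\le t\le T$. Assume that
\[
r^2\D\um\le\N\um\quad\text{and}\quad0\le r^{-1-s}\um_y\le C
\quad\text{wherever $t>t_0$ and $\um>0$.}
\]
If $\um\le m$ for $t\le t_0$, and for $r=R$ (for all large~$r$, uniformly in~$t$,
when $R=\infty$), then $\um\le m$ for all $t\le T$.
\end{lemma}
\begin{proof}
Take $\Lambda>c_0C$ in~\eqref{eq: zeta}. If the conclusion fails, then for some
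$\eps>0$ there is a first time $t>t_0$ at which $m=\um-\eps\zeta$ for some
$r\in(0,R)$. At this point $\um>0$, $m_y=\um_y$ and $m_{yy}\ge\um_{yy}$. By
\eqref{eq: touch}, \eqref{eq: zeta} and~\eqref{eq: m},
\[
r^2(\D\um-\eps\Lambda\zeta)\ge r^2\D m\ge\N m
 \ge\N\um-c_0r^{1-s}\um_y\,\eps\zeta .
\]
Thus $\Lambda\le c_0r^{-1-s}\um_y$, a contradiction.
\end{proof}

The upper comparison principle needs no symmetry. Assume \eqref{eq: KS}, so that
$\N\psi=\psi_{yy}-2\psi_y+\psi_y\B\psi$, and put $\mu=M/2\pi$. Let $p^*(t)$ be the
symmetric decreasing rearrangement of~$p(t)$, and
\[
m^*(r,t)=\frac1{2\pi}\int_{B_r}p^*\,dx
 =\frac1{2\pi}\sup_{|E|=\pi r^2}\int_Ep\,dx
 \le\min\bigl(\mu,\tfrac12r^2\|p(t)\|_\infty\bigr).
\]

\begin{lemma}\label{lem: upper}
Assume \eqref{eq: KS}. Let $\om$ be a barrier such that, uniformly for
$t_0\le t\le T$, we have $\om(0+,t)=0$, $0<r^{-2}\om_y\le C$, and $\om\ge\mu$ for
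large~$r$. Assume that
\[
r^2\D\om\ge\N\om\quad\text{wherever $t>t_0$ and $\om<\mu$.}
\]
If $m^*\le\om$ for $t\le t_0$, then $m^*\le\om$ for all $t\le T$.
\end{lemma}
\begin{proof}
Put $\bar p=r^{-2}\om_y$, so that $2\pi\om=\int_{B_r}\bar p\,dx$, and take
$\Lambda>C$. If the conclusion fails, then for some $\eps>0$ there is a first
time $t_1>t_0$ at which $m^*=\om+\eps\zeta$ for some $r_1\in(0,\infty)$. At this
point $\om<\mu$. Unless otherwise indicated, functions are now evaluated
at~$t_1$.

Since $\nabla\cdot(\vec Fp)=\vec F\cdot\nabla p-up\in L_2$, we have
$p\in H^2(\R^2)$. In particular $p$ is continuous and vanishes at infinity, so
$p^*$ is continuous. The contact at~$r_1$ therefore gives
$h:=p^*(r_1)=\bar p(r_1)>0$. Choose a set~$E$ with $|E|=\pi r_1^2$ and
$\{p>h\}\subseteq E\subseteq\{p\ge h\}$, and let
$e(t)=(2\pi)^{-1}\int_Ep(t)\,dx$. Then $e(t)\le\om(r_1,t)+\eps\zeta(t)$ for
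$t\le t_1$, with equality at~$t_1$. Hence
\begin{equation}\label{eq: e}
\D e\ge\D\om+\eps\Lambda\zeta\quad\text{and}\quad\B e\le\B\om+\eps\zeta .
\end{equation}

The field $(p-h)_+\vec F$ has compact support, and its divergence equals
$1_E\nabla\cdot\bigl((p-h)\vec F\bigr)$ almost everywhere. Therefore,
\begin{equation}\label{eq: drift}
-\int_E\nabla\cdot(\vec Fp)\,dx=h\int_Eu\,dx=2\pi h\,\B e .
\end{equation}
For $\sigma>0$, the function $g_\sigma=e^{\sigma\Delta}1_{B_{r_1}}$ is radially
decreasing, with $g_\sigma(0)\le1$. By Riesz's rearrangement
inequality~\cite[Theorem~3.7]{LL},
\[
\int_Ee^{\sigma\Delta}p\,dx\le\int g_\sigma p^*\,dx
 =2\pi\int_0^\infty(-\partial_rg_\sigma)\,m^*\,dr
 \le\int_{B_{r_1}}e^{\sigma\Delta}\bar p\,dx+2\pi\eps\zeta .
\]
The extreme members agree at $\sigma=0$. Since $\bar p$ is bounded, and smooth
near the circle $r=r_1$, we may compare their derivatives at $\sigma=0$ to obtain
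\begin{equation}\label{eq: diffusion}
\frac1{2\pi}\int_E\Delta p\,dx\le r_1\bar p_r(r_1)=r_1^{-2}(\om_{yy}-2\om_y).
\end{equation}
Integrating \eqref{eq: p} over~$E$ and using
\eqref{eq: e}--\eqref{eq: diffusion}, we arrive at
$\D\om+\eps\Lambda\zeta\le r_1^{-2}\N\om+\eps h\zeta$. Thus $\Lambda\le h\le C$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large-time behaviour in the plane}\label{sec: rates}
We now assume \eqref{eq: KS}, so $T_*=\infty$. To see where \eqref{eq: profile}
comes from, consider $\psi=Q(z)$ with $z=y+\gamma\log t$. Then
$\N\psi=Q''-Q'(2-\A_\gamma Q)$, whereas $r^2\D\psi$ is $t^{-\alpha-2\gamma}$ times
a function of~$z$. The time derivative should therefore be negligible exactly
when $\gamma>-\alpha/2$, and this restriction accounts for~$M_*$. The following
lemma is proved in the Appendix.

\begin{lemma}\label{lem: profile}
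For each $\gamma\in\R$, equation \eqref{eq: profile} has a smooth bounded solution
$Q=Q_\gamma$, with $Q'>0$ and $Q(-\infty)=0$, such that the following hold.
\begin{enumerate}
\item $N(\gamma)=Q_\gamma(\infty)$ is an increasing homeomorphism
$\R\to(2,\infty)$.
\item $N(\gamma)=4+\frac83L_\alpha\gamma+o(\gamma)$ as $\gamma\to0$, and
$2\le N(\gamma)\beta(2\gamma)\le4$ for $\gamma\ge0$.
\item If $\gamma>-\alpha/2$, then $Q'$ is bounded, and $e^{-2z}Q'(z)$ is bounded
and decreasing. In particular,
\begin{equation}\label{eq: doubling}
Q'(z+h)\le e^{2h}Q'(z)\quad\text{and}\quad Q(z+h)\le e^{2h}Q(z)
\quad\text{for $h\ge0$.}
\end{equation}
\end{enumerate}
\end{lemma}

We first bound the density from above.

\begin{lemma}\label{lem: above}
If $\gamma>\gamma_M$ and $\gamma\ne0$, then
$\|p(t)\|_\infty\le C\max(1,t)^{2\gamma}$.
\end{lemma}
\begin{proof}
Since $N(\gamma)>\mu$, we can choose $\lambda\in(0,1)$ and $z_1$ with
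$\lambda Q(z_1)=\mu$, where $Q=Q_\gamma$. Note that $Q(z)\ge ce^{2z}$ for
$z\le z_1$. Put
\[
\om=\lambda Q(z),\qquad z=\log\frac{r}{\ell(t)},\qquad
\ell(t)=\ell_0\max(1,t)^{-\gamma}.
\]
For any given~$t_0$, we have $m^*\le\min(\mu,Cr^2)\le\om$ for $t\le t_0$, once
$\ell_0$ is small enough. By \eqref{eq: profile},
\[
\N\om=\lambda Q'(z)\bigl(\B\om-\A_\gamma Q(z)\bigr).
\]

Suppose that $\gamma>0$. Then $\om$ is nondecreasing in~$t$, so $\D\om\ge0$. By
\eqref{eq: doubling}, $\A_\gamma Q\ge\beta(2\gamma)Q$. Treating $\theta t\ge1$ and
$\theta t<1$ separately, we find that
\[
\B\om\le\lambda\A_\gamma Q+\lambda Q\int_0^{1/t}b\,d\theta\le\A_\gamma Q
\quad\text{for $t\ge t_0$,}
\]
where $t_0$ is large and independent of~$\ell_0$. Thus $\N\om\le0\le r^2\D\om$.

Suppose that $-\alpha/2<\gamma<0$, and take $t_0=1$. Now
$\theta^{-\gamma}\ell(t)\le\ell(\theta t)\le\ell(t)$, so
$\B\om\le\lambda\A_\gamma Q$. Since $\A_\gamma Q\ge Q$,
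\[
\N\om\le-\lambda(1-\lambda)QQ'.
\]
By \eqref{eq: doubling}, the value of $|t\partial_t\om|$ at time $\theta t$ is at
most $|\gamma|\theta^{2\gamma}Q'(z)$. As $\beta(2\gamma)<\infty$, it follows from
\eqref{eq: D} that, for $t\ge1$ and $z\le z_1$,
\[
r^2|\D\om|\le C\ell_0^2\,t^{-2\gamma-\alpha}e^{2z}Q'\le C\ell_0^2\,QQ'.
\]
Thus $r^2\D\om\ge\N\om$ wherever $t>1$ and $\om<\mu$, if $\ell_0$ is small.

In both cases Lemma~\ref{lem: upper} gives $m^*\le\om\le Cr^2/\ell(t)^2$. Divide
by $r^2$ and let $r\to0$.
\end{proof}

For the lower bound we perturb the profile by a dilation. If $\lambda>1$,
$\tilde Q(z)=\lambda Q_\gamma(\lambda z)$ and $\tilde\gamma=\gamma/\lambda$, then
\begin{equation}\label{eq: tilde}
\tilde Q''=\tilde Q'\bigl(2\lambda-\A_{\tilde\gamma}\tilde Q\bigr)
\quad\text{and}\quad\tilde Q(\infty)=\lambda N(\gamma).
\end{equation}

\begin{lemma}\label{lem: below}
Let $u_0$ be radial, $\gamma>-\alpha/2$, $\lambda>1$, $\lambda N(\gamma)<\mu$ and
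$0<\delta\le\min(1,\lambda-1)$. There are positive numbers $\ell_0$, $t_1$ and~$R$,
with $R=\infty$ if $\gamma\le0$, such that
\[
m(r,t)\ge\tilde Q(z)-\delta\quad\text{for $0<r<R$ and $t>0$,}
\]
where $z=\log\bigl(r/\ell(t)\bigr)$ and
$\ell(t)=\ell_0\max(1,t/t_1)^{-\tilde\gamma}$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\le0$. Take $t_1=1$ and $\um=\tilde Q(z)-\delta$. This
function is nonincreasing in~$t$, so $\D\um\le0$. Choose $t_0\ge1$ with
$\mu\int_0^{1/t_0}b\,d\theta\le\delta$. For $t\ge t_0$ we have
$\B\um\ge\A_{\tilde\gamma}\tilde Q-2\delta$, so by~\eqref{eq: tilde},
\[
\N\um=\tilde Q'\bigl(2\lambda-2-\A_{\tilde\gamma}\tilde Q+\B\um\bigr)\ge0 .
\]
As $r\to\infty$, $m\to\mu$ uniformly on bounded time intervals. In particular,
$m(R_0,t)\ge\lambda N(\gamma)$ for $t\le t_0$ and some~$R_0$. Choose $\ell_0$ so
large that $\um\le0$ for $r\le R_0$. Then $\um\le m$ for $t\le t_0$, and
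Lemma~\ref{lem: lower} applies.

Now suppose that $\gamma>0$, so that $4<\lambda N(\gamma)<\mu$. Apply the case
just proved with exponent~$0$, a dilation factor $\lambda'$ satisfying
$\lambda N(\gamma)<4\lambda'<\mu$, and a small~$\delta'$. It provides a finite~$R$
such that
\[
m(R,t)\ge\lambda N(\gamma)\quad\text{for all $t>0$.}
\]
Define $z_0$ by $\tilde Q(z_0)=\delta/2$, and choose $z_1>z_0$ with
$\A_{\tilde\gamma}\tilde Q(z_1)\ge3$. Fix $\eta\in(0,\delta/2]$ such that
$3\eta\le\delta\tilde Q'$ on $[z_0,z_1]$, and put
\[
\um=\tilde Q(z)-\delta+G,\quad\text{where $G=\eta r/R$ and $0<r\le R$.}
\]
Then $\um\le m$ at $r=R$, and $\um>0$ only where $z>z_0$. With
$\ell_0=Re^{-z_0}$, we have $\um\le0$ for $t\le t_1$.

Since $\ell(\theta t)\le\theta^{-\tilde\gamma}\ell(t)$, we have
$\B\um\ge\A_{\tilde\gamma}\tilde Q-\delta$, and so
\[
\N\um=\tilde Q'\bigl(2\lambda-2-\A_{\tilde\gamma}\tilde Q+\B\um\bigr)+G(\B\um-1)
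 \ge\delta\tilde Q'+G\bigl(\A_{\tilde\gamma}\tilde Q-2\bigr).
\]
The right side is at least~$G$ for $z\ge z_1$, and at least $3\eta-2G\ge G$ for
$z_0\le z\le z_1$. On the other hand,
$t\partial_t\um\le\tilde\gamma\sup\tilde Q'$, so \eqref{eq: D} gives
$r^2\D\um\le CRr\,t_1^{-\alpha}$ for $t\ge t_1$, with $C$ independent of~$t_1$.
This is at most~$G$ if $t_1$ is large, and then Lemma~\ref{lem: lower} applies
with $t_0=t_1$.
\end{proof}

Without symmetry we use a free energy. The memory contributes an extra
dissipation term, which measures the distance between $u$ and~$p$.

\begin{lemma}\label{lem: unbounded}
If $M>8\pi$ and $\int|x|u_0\,dx<\infty$, then $\|u(t)\|_\infty$ is unbounded
on~$(0,\infty)$.
\end{lemma}
\begin{proof}
Suppose that $u$, and hence $\vec F$, is bounded. Using cut-offs, we may test
\eqref{eq: weak} with any function whose gradient and Laplacian are bounded. It
follows that $\int|x|u(t)\,dx$ is locally bounded in~$t$, so that
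$\int u\log u\,dx$ and
\[
W(t)=\frac1{4\pi}\iint u(x,t)u(x',t)\log|x-x'|\,dx\,dx'
\]
are finite. With $v=-(2\pi)^{-1}\log|\cdot|*u$, we have $\nabla v=\vec F$,
$\Delta v=-u$ and
$W(t)-W(t')=-\frac12\int\bigl(v(t)+v(t')\bigr)\bigl(u(t)-u(t')\bigr)\,dx$.
Testing with $v(t)+v(t')$ and letting $t'\to t$ gives
\begin{equation}\label{eq: W}
W'=\omega_\alpha\int\bigl(up-|\vec F|^2p\bigr)\,dx .
\end{equation}

For $0<\delta<1$ let $J(p)=(p+\delta)\log(p+\delta)-\delta\log\delta$. Since
$\int\D p\,dx=0$, equation \eqref{eq: p} yields
\[
\int J'(p)\D p\,dx=-\int\frac{|\nabla p|^2}{p+\delta}\,dx
 +\int u\bigl(p-\delta\log(1+p/\delta)\bigr)\,dx .
\]
Also, $J[v_1,v_2]\ge(\sqrt{v_1+\delta}-\sqrt{v_2+\delta})^2$. Thus, by
\eqref{eq: D} and~\eqref{eq: convex},
\begin{multline*}
\partial_t\B\!\int J(p)\,dx+\frac\alpha t\int_0^1
 \bigl\|\sqrt{p(\theta t)+\delta}-\sqrt{p(t)+\delta}\,\bigr\|_2^2\,b\,d\theta\\
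 \le\omega_\alpha\int\Bigl(up-\frac{|\nabla p|^2}{p+\delta}\Bigr)\,dx .
\end{multline*}
Add \eqref{eq: W} and integrate over $(1,t)$. At time~$1$, $\B\int J(p)\,dx$ is
bounded above independently of~$\delta$, and at time~$t$ Jensen's inequality
gives $\B J(p)\ge J(u)\ge u\log u$. Now let $\delta\to0$ and apply Fatou's lemma.
We have $\int\vec F\cdot\nabla p\,dx=\int up\,dx$ and
$\|p(\theta t)-p(t)\|_1^2\le4M\|\sqrt{p(\theta t)}-\sqrt{p(t)}\|_2^2$, so
\begin{equation}\label{eq: energy}
\int u\log u\,dx+W+\int_1^t\biggl(\omega_\alpha\int_{p>0}
 \frac{|\nabla p-\vec Fp|^2}{p}\,dx+\frac{\alpha\|u-p\|_1^2}{4Mt'}\biggr)dt'\le C .
\end{equation}

The logarithmic Hardy--Littlewood--Sobolev inequality~\cite{CL} states that
$\int u\log u\,dx+(8\pi/M)W\ge-C(M)$. Moreover $W\ge-C$, because $u$ is bounded.
As $M>8\pi$, we conclude from \eqref{eq: energy} that $W\le C$ and that the time
integral converges as $t\to\infty$. Hence there are times $t_n\to\infty$ at which
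\begin{equation}\label{eq: tn}
\|\nabla p-\vec Fp\|_1+\|u-p\|_1\to0 .
\end{equation}
The bounds on $W$ and $u$ also provide points $x_n$ such that
$\int u(t_n)\log_+|x-x_n|\,dx\le C$. The mass of $u(t_n)$ in $\{|x-x_n|>R\}$ is
therefore at most $C/\log R$.

Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on~$B_1$, and let
$\psi(x)=(x-x_n)\chi\bigl((x-x_n)/R\bigr)$. The Lipschitz constant of~$\psi$ is
independent of $n$ and~$R$. For fixed~$R$, \eqref{eq: tn} implies that
$\int(\nabla\cdot\psi+\psi\cdot\vec F)\,u\,dx\to0$ along~$t_n$. This integral
equals
\[
\int u\,\nabla\cdot\psi\,dx-\frac1{4\pi}\iint
 \frac{\bigl(\psi(x)-\psi(x')\bigr)\cdot(x-x')}{|x-x'|^2}\,u(x)u(x')\,dx\,dx',
\]
which is $2M-M^2/4\pi+O(1/\log R)$. Letting $R\to\infty$ gives $M=8\pi$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rates}]
Part~1 follows from Lemma~\ref{lem: above}, because $u=\B p$ and
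$\beta(2\gamma)<\infty$ for $\gamma>-\alpha/2$. Part~3 is
Lemma~\ref{lem: unbounded}.

In part~2, the second limit follows from the first and part~1. To prove the
first we may assume that $\eps$ is small. Put $r_t=t^{-\gamma_M+\eps}$.

Let $M\le M_*$. By part~1,
$\|\vec F\|_\infty\le C\sqrt{M\|u\|_\infty}\le Ct^{(\eps-\alpha)/2}$. Testing
\eqref{eq: weak} with $\chi(2x/r_t)$, for $0\le\chi\le1$ as above, gives
\[
\biggl|\int\chi(2x/r_t)\bigl(u(t)-u_0\bigr)\,dx\biggr|
 \le C\bigl(t^\alpha r_t^{-2}+t^{(\alpha+\eps)/2}r_t^{-1}\bigr)\to0,
\]
which proves the claim.

Let $M>M_*$ and let $u_0$ be radial. Given $\mu'<\mu$, choose $\gamma<\gamma_M$
close to~$\gamma_M$, then $\lambda$ close to~$1$ and $\delta$ small, so that
Lemma~\ref{lem: below} applies with $\tilde\gamma>\gamma_M-\eps$ and
$\lambda N(\gamma)-\delta>\mu'$. For each fixed~$\theta$ we have
$r_t/\ell(\theta t)\to\infty$, and $r_t<R$ for large~$t$. Hence
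$\liminf_{t\to\infty}m(r_t,\theta t)\ge\mu'$, and by Fatou's lemma
\[
\liminf_{t\to\infty}\int_{B_{r_t}}u(t)\,dx
 =2\pi\liminf_{t\to\infty}\int_0^1m(r_t,\theta t)\,b(\theta)\,d\theta\ge2\pi\mu'.
\]
It remains to let $\mu'\to\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{More singular kernels}\label{sec: blowup}
When $s>1$, a vanishing amount of mass can sustain a collapse, so the lag in the
force no longer prevents it.

\begin{proof}[Proof of Theorem~\ref{thm: blowup}]
The problem is invariant under
$u\mapsto R^{d+1-s}u(Rx,R^{2/\alpha}t)$, so we may take $R=1$. Suppose that
$T_*>1$. Let $\eps=\min\bigl(1,(s-1)/2\bigr)$, and for $0<r\le1$ and $t<1$ put
\[
\ell(t)=(1-t)^{1/\eps},\qquad\rho=r+\ell(t),\qquad\xi=r/\rho,\qquad\tau=\rho^\eps .
\]
Thus $1-t\le\tau\le2$. With $A$ to be chosen, define
\[
\um=A\,r^{d+1}\rho^{\eps-d-1}=A\xi^{d+1}\rho^\eps\quad\text{for $\tfrac14\le t<1$,}
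\]
and $\um=0$ for $t<\frac14$. The constants below do not depend on~$A$.

Let $\frac12\le t<1$. Since $\xi_y=\xi(1-\xi)$,
\[
\um_y=\bigl(d+1-(d+1-\eps)\xi\bigr)\um\ge\eps\um
\quad\text{and}\quad
\um_{yy}-d\,\um_y\ge(d+1-C\xi)\um .
\]
If $0\le t-t'\le\tau$, then $1-t'\le2\tau$ and so
$0\le\ell(t')-\ell(t)\le C\rho\,(t-t')/\tau$. Consequently,
\[
\um(t)-\um(t')\le C\um(t)\min\bigl(1,(t-t')/\tau\bigr)\quad\text{for $0<t'<t$,}
\]
and $\um(t')\ge c\,\um(t)$ for $0\le t-t'\le\tau/8$. From the definitions of $\D$
and~$\B$ we obtain
\[
\D\um\le C\tau^{-\alpha}\um\quad\text{and}\quad\B\um\ge c\,\tau^{1-\alpha}\um .
\]
Therefore $r^2\D\um\le C\xi^2\rho^{2-\alpha\eps}\um\le C\xi\um$, whereas
\[
c_0r^{1-s}\um_y\,\B\um\ge cA\xi^{d+1}\rho^{1-s+(2-\alpha)\eps}\um
 \ge cA\xi^{d+1}\um,
\]
because the exponent of~$\rho$ is negative and $\rho\le2$. Altogether,
\[
\N\um-r^2\D\um\ge\bigl(d+1-C\xi+cA\xi^{d+1}\bigr)\um,
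\]
and we fix $A$ so large that the right side is non-negative for $0<\xi<1$.

By \eqref{eq: linear}, $m(r,t)\ge c\,C_*r^d$ for $r\le1$ and $\frac14\le t\le1$.
Also $\um\le CAr^d$ for $t\le\frac12$, and $\um(1,t)\le A$. If $C_*$ is large
enough, then Lemma~\ref{lem: lower} applies with $t_0=\frac12$ and any
$T\in(\frac12,1)$. Letting $t\to1$ gives $m(r,1)\ge Ar^\eps$, which is impossible
for small~$r$ because $p(1)$ is bounded. Thus $T_*\le1$. Finally,
$\|\vec F\|_\infty\le C(M+\|u\|_\infty)$, so $\|u\|_\infty$ is unbounded by part~4
of Lemma~\ref{lem: local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Construction of the profiles}
Equation \eqref{eq: profile} has a delayed argument when $\gamma>0$ and an
advanced one when $\gamma<0$. A reflection reduces both cases to the following
delay equation.

\begin{lemma}\label{lem: delay}
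For each $a\ge0$ there is a smooth function $V=V_a$ with $V'>0$, with $V$ and $V'$
bounded, and such that
\begin{equation}\label{eq: delay}
V''=V'(1-\A_aV),\qquad V(z)\sim V'(z)\sim e^z\quad\text{as $z\to-\infty$.}
\end{equation}
The function $n(a)=V_a(\infty)$ is continuous and strictly increasing. It
satisfies $1\le n(a)\beta(a)\le2$, and $n(a)=2+\frac23L_\alpha a+o(a)$ as $a\to0$.
\end{lemma}
\begin{proof}
We seek a fixed point of
\[
\mathcal SV(z)=\int_{-\infty}^z
 \exp\Bigl(z'-\int_{-\infty}^{z'}\A_aV\,dz''\Bigr)\,dz'.
\]
This map preserves the set of continuous functions with $0\le V\le e^z$. On that
set, if $|V_1-V_2|\le Ce^{jz}$ with $j\ge1$, then
$|\mathcal SV_1-\mathcal SV_2|\le Ce^{(j+1)z}/\bigl(j(j+1)\bigr)$. The Picard
iterates therefore converge uniformly on each half-line $(-\infty,z]$, and
uniformly in~$a$. The limit $V_a$ satisfies \eqref{eq: delay}, and both $V_a$ and
$V_a'$ depend continuously on~$a$, locally uniformly in~$z$.

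Since $\A_aV\le\beta(a)e^z$, we have $V'\ge e^z\exp\bigl(-\beta(a)e^z\bigr)$, and
thus $n(a)\ge1/\beta(a)$. Since $e^{-z}V'$ decreases,
$V(z-h)\ge e^{-h}V(z)$ for $h\ge0$, and thus $\A_aV\ge\beta(a)V$. Integrating
\eqref{eq: delay} now gives $0<V'\le V-\frac12\beta(a)V^2$, so $V'$ is bounded and
$n(a)\le2/\beta(a)$. By induction, $V$ is smooth with bounded derivatives. For
$a=0$ we have $V'=V-\frac12V^2$ and $n(0)=2$.

In every case $n(a)>1$, so $\A_aV_a(z_1)>1$ for some~$z_1$. This inequality
persists, with a uniform margin, for nearby values of~$a$. Hence $V_a'$ decays
exponentially at~$+\infty$, locally uniformly in~$a$, and $n$ is continuous.

To prove monotonicity, let $a_1<a_2$ and write $V_i=V_{a_i}$. For
$0<v<n(a_i)$ define $z_i(v)$ by $V_i(z_i)=v$, and put $\pi_i(v)=V_i'(z_i)$. Then
$\pi_i$ tends to zero at both ends of its interval, and
\[
\pi_i'(v)=1-\A_{a_i}V_i(z_i)=1-\beta(a_i)v+o(v)\quad\text{as $v\to0$.}
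\]
As $\beta(a_2)<\beta(a_1)$, we have $\pi_2>\pi_1$ for small~$v$. If
$\pi_2\ge\pi_1$ on $(0,v]$, then $V_2(z_2-h)\le V_1(z_1-h)$ for all $h\ge0$, so
\[
\A_{a_2}V_2(z_2)\le\A_{a_2}V_1(z_1)<\A_{a_1}V_1(z_1),
\]
that is, $\pi_2'(v)>\pi_1'(v)$. Thus $\pi_2-\pi_1$ is positive and increasing as
long as both functions are defined, which forces $n(a_2)>n(a_1)$.

Finally, integrating \eqref{eq: delay} over~$\R$ gives $n=\int V'\A_aV\,dz$, while
$\int V'V\,dz=n^2/2$. By dominated convergence, as $a\to0$,
\[
\frac{n(n-2)}{2a}=\int V'\,\frac{V-\A_aV}{a}\,dz\to L_\alpha\int(V_0')^2\,dz
 =L_\alpha\int_0^2\bigl(v-\tfrac12v^2\bigr)\,dv=\tfrac23L_\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: profile}]
For $\gamma\ge0$ put $Q_\gamma(z)=2V_{2\gamma}(2z)$. This function solves
\eqref{eq: profile}, and $N(\gamma)=2n(2\gamma)$.

The map $a\mapsto-a\bigl(n(a)-1\bigr)/2$ is a decreasing homeomorphism from
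$[0,\infty)$ onto $(-\infty,0]$. Given $\gamma<0$, let $a$ be its preimage, and
put
\[
\nu=\frac{2}{n(a)-1},\qquad Q_\gamma(z)=2+\nu-\nu V_a(-\nu z).
\]
Then $\nu\gamma=-a$, so $\A_\gamma Q_\gamma(z)=2+\nu-\nu(\A_aV_a)(-\nu z)$, and
\eqref{eq: profile} follows from~\eqref{eq: delay}. Moreover
$Q_\gamma(-\infty)=2+\nu-\nu n(a)=0$, and
\[
N(\gamma)=2+\frac{2}{n(a)-1}.
\]
Since $n$ increases from $2$ to~$\infty$, parts 1 and~2 follow from these two
formulas for~$N$ and Lemma~\ref{lem: delay}.

For part~3, the logarithmic derivative of $e^{-2z}Q'$ is $-\A_\gamma Q<0$, so it
suffices to show that $\A_\gamma Q$ is integrable at~$-\infty$. As $z\to-\infty$
we have $\A_\gamma Q\to0$ and thus $Q''/Q'\to2$. Hence $Q\le Ce^z$ on~$\R$, and
$\A_\gamma Q\le C\beta(\gamma)e^z$, where $\beta(\gamma)$ is finite because
$\gamma>-\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
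\end{document}
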